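\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\centerline{\Large \bf Regular Mappings on the Divisors of an Integer:}
\vskip 4pt
\centerline{\Large \bf a Short Proof of Letendre's Theorem}
\vskip 10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Write $\D_{n}$ for the set of divisors of $n$ and $\tau(n)$ for its cardinality. We deduce Letendre's bound for $k$-regular mappings on $\D_{n}$, with slightly better exponents, from one application of the inequality of arithmetic and geometric means. No machine computation is needed. As a consequence,
$$
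|\{(d_{1},d_{2},d_{3}) \in \D_{n}^{3} :\ d_{1}+d_{2}=d_{3}\}| \le \tau(n)^{2-\frac{3}{65}}.
$$
\end{abstract}

\section{Introduction and notation}

How many divisors $d$ of $n$ satisfy $d(d+1) \mid n$, and how many pairs of consecutive divisors of $n$ are coprime? Questions of this kind were studied in \cite{eh} and \cite{et}. Tenenbaum \cite{gt} placed them in a common framework, and de la Bret\`eche \cite{rdlb} sharpened his estimates. Letendre \cite{pl} extended the framework from single divisors to tuples of divisors. The purpose of this article is to give a simpler proof of his main result, Theorem 1 of \cite{pl}.

Throughout, $j$, $k$ and $n$ are positive integers. Let $\C_{j}(n)$ be the set of $j$-tuples of pairwise coprime divisors of $n$. For a prime power $p^{v}$, the set $\C_{j}(p^{v})$ consists of $\one:=(1,\dots,1)$ and of $jv$ tuples with exactly one coordinate different from $1$. If $\bd_{p}$ denotes the tuple of the $p$-parts of the coordinates of $\bd$, then $\bd \mapsto (\bd_{p})_{p \mid n}$ is a bijection from $\C_{j}(n)$ to $\prod_{p^{v} \| n}\C_{j}(p^{v})$. Hence
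$$
\kappa_{j}(n):=|\C_{j}(n)|=\prod_{p^{v} \| n}(jv+1).
$$

Let $U \subseteq \C_{j}(n)$. As in \cite{pl}, a mapping $g:U \rightarrow \D_{n}$ is called $k$-{\it regular} when $g(\bd)$ is coprime to $d_{1}\cdots d_{j}$ for all $\bd=(d_{1},\dots,d_{j}) \in U$ and, for every $1 \le i \le j$,
\begin{enumerate}
\item[1.] at most $k$ tuples $\bd \in U$ have prescribed values of $(d_{l})_{l \neq i}$ and $g(\bd)$;
\item[2.] at most $k$ tuples $\bd \in U$ have prescribed values of $(d_{l})_{l \neq i}$ and $d_{i}g(\bd)$.
\end{enumerate}
We write $E_{j,k}(n)$ for the largest cardinality of the domain $U$ of such a mapping.

It is convenient to restate these conditions. For $\bx=(d_{1},\dots,d_{j},e) \in \C_{j+1}(n)$ and $1 \le i \le j$, put
\begin{eqnarray*}
\pi_{0}\bx & := & (d_{1},\dots,d_{j}),\\
\pi_{i}\bx & := & (d_{1},\dots,d_{i-1},e,d_{i+1},\dots,d_{j}),\\
\pi_{j+i}\bx & := & (d_{1},\dots,d_{i-1},d_{i}e,d_{i+1},\dots,d_{j}).
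\end{eqnarray*}
These $2j+1$ maps send $\C_{j+1}(n)$ to $\C_{j}(n)$ and commute with taking $p$-parts. If $g$ is $k$-regular, then its graph $\Gamma:=\{(\bd,g(\bd)):\ \bd \in U\}$ lies in $\C_{j+1}(n)$ and
\begin{equation}\label{fibres}
\mbox{each of } \pi_{0},\dots,\pi_{2j} \mbox{ is at most $k$-to-one on } \Gamma.
\end{equation}
Indeed, $\pi_{0}$ is injective on a graph, condition 1 deals with $\pi_{i}$ and condition 2 deals with $\pi_{j+i}$.

\section{Main results}

Theorem 1 of \cite{pl} asserts that $E_{j,k}(n) \le k\kappa_{j}(n)^{1-\delta_{j}}$ and $E_{2,k}(n) \le k\kappa_{2}(n)^{1-\delta}$, where
$$
\delta_{j}:=\frac{2j^{2}\log\frac{2j}{2j+1}+(3j+1)\log\frac{3j+1}{2j+1}}{(j+1)(2j+1)\log(j+1)} \quad \mbox{and} \quad \delta:=0.045072.
$$
Both assertions are contained in the following statement.

\begin{thm}\label{thm:1}
\begin{enumerate}
\item[{\bf (a)}] For all $j,k,n \ge 1$,
$$
E_{j,k}(n) \le k\kappa_{j}(n)^{1-\eta_{j}}, \quad \mbox{where} \quad \eta_{j}:=\frac{(j+1)\log\frac{3j+1}{2j+1}+j\log\frac{2}{3}}{(2j+1)\log(j+1)}.
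$$
Moreover, $\eta_{1}=\delta_{1}$ and $\eta_{j} > \delta_{j}$ for $j \ge 2$.
\item[{\bf (b)}] For all $k,n \ge 1$,
$$
E_{2,k}(n) \le k\kappa_{2}(n)^{1-\eta}, \quad \mbox{where} \quad \eta:=\frac{3}{65}=0.04615\ldots > \delta.
$$
\end{enumerate}
\end{thm}

The next bound is Corollary 1 of \cite{pl} with $\eta$ in place of $\delta$.

\begin{cor}\label{cor:1}
For all $n \ge 1$,
$$
|\{(d_{1},d_{2},d_{3}) \in \D_{n}^{3}:\ d_{1}+d_{2}=d_{3}\}| \le \tau(n)^{2-\eta}.
$$
\end{cor}

The argument of \cite{pl}, modelled on that of \cite{rdlb}, splits $U$ according to the size of an additive function and bounds each part by a large deviation estimate. Two chains of differentiations control the resulting exponents, and a tensor power argument removes a constant factor. Part (b) also relies on numerically optimized parameters and on a computer check for all $v<10^{6}$. We do not split $U$. Instead, we attach a weight to each of the maps $\pi_{s}$ so that the product of the $2j+1$ weights is large at every point.

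Several ingredients come from earlier work. The maps $\pi_{s}$ are implicit in \cite{pl}. The ratio $A/B$ in Section 4 is the quantity $\exp(u_{\alpha,j}(v)/j)$ of that paper for $\alpha=\frac{1}{2j+1}$, and the idea of reducing to the smallest exponent $v$ by monotonicity is found there too. Lemma \ref{lem:1} is an elementary dual form of the familiar bound by an average of marginal entropies, which underlies Strassen's support functionals; see \cite{vs} and \cite{cvz}. No result from these papers is used in the proofs.

\section{Preliminary lemmas}

Fix $j$. We call a number $R>0$ {\it admissible} for $p^{v}$ if there are positive functions $w_{0},\dots,w_{2j}$ on $\C_{j}(p^{v})$, each with sum $jv+1$, such that
\begin{equation}\label{adm}
\prod_{s=0}^{2j}w_{s}(\pi_{s}\bx) \ge R \qquad (\bx \in \C_{j+1}(p^{v})).
\end{equation}
Every smaller positive number is then admissible as well.

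\begin{lem}\label{lem:1}
Let $\theta$ be a real number. If $(jv+1)^{(2j+1)\theta}$ is admissible for $p^{v}$ whenever $p^{v} \| n$, then $E_{j,k}(n) \le k\kappa_{j}(n)^{1-\theta}$.
\end{lem}

\begin{proof}
Let $w_{s,p}$ be the functions attached to $p^{v} \| n$ and put $W_{s}(\bd):=\prod_{p \mid n}w_{s,p}(\bd_{p})$. The sum of $W_{s}$ over $\C_{j}(n)$ is $\kappa_{j}(n)$. We multiply \eqref{adm} over the primes dividing $n$ and apply the inequality of arithmetic and geometric means, which gives
$$
\kappa_{j}(n)^{\theta} \le \Bigl(\prod_{s=0}^{2j}W_{s}(\pi_{s}\bx)\Bigr)^{\frac{1}{2j+1}} \le \frac{1}{2j+1}\sum_{s=0}^{2j}W_{s}(\pi_{s}\bx) \qquad (\bx \in \C_{j+1}(n)).
$$
Now sum over the graph $\Gamma$ of a $k$-regular mapping with domain $U$. By \eqref{fibres}, we have $\sum_{\bx \in \Gamma}W_{s}(\pi_{s}\bx) \le k\kappa_{j}(n)$ for each $s$. Therefore $|U|\,\kappa_{j}(n)^{\theta} \le k\kappa_{j}(n)$.
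\end{proof}

\begin{lem}\label{lem:2}
Let
$$
R_{j}(K):=\Bigl(\frac{K+2j}{2j+1}\Bigr)^{j+1}\Bigl(\frac{2j}{K+2j-1}\Bigr)^{j}.
$$
The quotient $\log R_{j}(K)/\log K$ is increasing for $K>1$.
\end{lem}

\begin{proof}
We have
$$
\frac{d\log R_{j}(K)}{d\log K}=\frac{(j+1)K}{K+2j}-\frac{jK}{K+2j-1}=\frac{K}{K+2j}\cdot\frac{K+j-1}{K+2j-1},
$$
and the last two factors are positive and increasing for $K \ge 1$. Thus $\log R_{j}(K)$ is a convex function of $\log K$. It vanishes at $\log K=0$, so the quotient is the slope of a chord from the origin, and this slope increases.
\end{proof}

\section{Proof of the theorem}

Given a prime power $p^{v}$, put $K:=jv+1$ and
$$
A:=\frac{K+2j}{2j+1},\quad B:=\frac{2j}{2j+1},\quad C:=\frac{2j}{K+2j-1},\quad D:=\frac{K+2j}{K+2j-1},
$$
so that
$$
A+(K-1)B=C+(K-1)D=K \quad \mbox{and} \quad AC=BD.
$$
For $0 \le s \le j$, let $w_{s}$ take the value $A$ at $\one$ and the value $B$ on the rest of $\C_{j}(p^{v})$. For $j < s \le 2j$, let $w_{s}$ take the value $C$ at $\one$ and the value $D$ elsewhere. Each $w_{s}$ has sum $K$.

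If $\bx=\one$, the product in \eqref{adm} is $A^{j+1}C^{j}$. Any other $\bx \in \C_{j+1}(p^{v})$ has a single coordinate different from $1$. Exactly one of $\pi_{0},\dots,\pi_{j}$ discards this coordinate and none of $\pi_{j+1},\dots,\pi_{2j}$ does, so the product is $AB^{j}D^{j}=A^{j+1}C^{j}$ again. Since $A^{j+1}C^{j}=R_{j}(K)$, we have shown that
\begin{equation}\label{key}
R_{j}(jv+1) \mbox{ is admissible for } p^{v}.
\end{equation}

\subsubsection*{Completion of the proof of Theorem \ref{thm:1}a}

The definition of $\eta_{j}$ says that $R_{j}(j+1)=(j+1)^{(2j+1)\eta_{j}}$. By Lemma \ref{lem:2}, we get $R_{j}(jv+1) \ge (jv+1)^{(2j+1)\eta_{j}}$ for all $v \ge 1$. The bound for $E_{j,k}(n)$ is now a consequence of \eqref{key} and Lemma \ref{lem:1}.

To compare the exponents, we collect the logarithms and find
$$
\eta_{j}-\delta_{j}=\frac{j\bigl((j-1)\log\frac{3j+1}{2j}-(j+1)\log\frac{3j}{2j+1}\bigr)}{(j+1)(2j+1)\log(j+1)}.
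$$
This vanishes for $j=1$. For $j \ge 2$, it has the sign of
$$
\frac{1}{j+1}\int_{2j}^{3j+1}\frac{dt}{t}-\frac{1}{j-1}\int_{2j+1}^{3j}\frac{dt}{t}.
$$
The two intervals have the same midpoint, so the strictly convex function $1/t$ has a larger mean on the longer one. Hence $\eta_{j}>\delta_{j}$. \qed

\subsubsection*{Completion of the proof of Theorem \ref{thm:1}b}

Here $j=2$ and $5\eta=\frac{3}{13}$. In view of Lemma \ref{lem:1}, we must show that $(2v+1)^{3/13}$ is admissible for $p^{v}$. For $v \ge 2$, this follows from \eqref{key} and Lemma \ref{lem:2}, because
$$
R_{2}(5)=\frac{729}{500}=1.458>5^{3/13}.
$$

For $v=1$, we use the following weights, each of which has sum $3$.
$$
\begin{array}{c|ccccc}
 & 6w_{0} & 6w_{1} & 6w_{2} & 6w_{3} & 6w_{4}\\ \hline
(1,1) & 8 & 9 & 9 & 4 & 4\\
(p,1) & 5 & 4 & 5 & 9 & 5\\
(1,p) & 5 & 5 & 4 & 5 & 9
\end{array}
$$
At $\bx=(d_{1},d_{2},e)$, the product in \eqref{adm} is
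$$
w_{0}(d_{1},d_{2})\,w_{1}(e,d_{2})\,w_{2}(d_{1},e)\,w_{3}(d_{1}e,d_{2})\,w_{4}(d_{1},d_{2}e).
$$
It equals $8\cdot 9^{2}\cdot 4^{2}/6^{5}=\frac{4}{3}$ at $(1,1,1)$ and $(1,1,p)$, and $5^{3}\cdot 9^{2}/6^{5}=\frac{125}{96}$ at $(p,1,1)$ and $(1,p,1)$. Both values exceed $1.3$, and $1.3>3^{3/13}$.

The two numerical inequalities can be checked by hand. From $1.458^{4}>4.5$ and $1.3^{4}>2.8$ we obtain $1.458^{13}>1.4\cdot 4.5^{3}>5^{3}$ and $1.3^{13}>1.3\cdot 2.8^{3}>3^{3}$. \qed

\section{Proof of the corollary}

As in \cite{pl}, we divide each solution by $d:=\gcd(d_{1},d_{2})$. With $m:=n/d$, this leaves a pair $(a,b) \in \C_{2}(m)$ such that $a+b \mid m$. On the set of these pairs, the mapping $g(a,b):=a+b$ is $1$-regular: its value is coprime to $ab$, and both $z+c$ and $z(z+c)$ are strictly increasing in $z>0$ for fixed $c>0$. By Theorem \ref{thm:1}b and H\"older's inequality, the number of solutions does not exceed
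$$
\sum_{m \mid n}\kappa_{2}(m)^{1-\eta} \le \tau(n)^{\eta}\Bigl(\sum_{m \mid n}\kappa_{2}(m)\Bigr)^{1-\eta}=\tau(n)^{2-\eta},
$$
since $\sum_{m \mid n}\kappa_{2}(m)=\prod_{p^{v} \| n}(1+3+\cdots+(2v+1))=\tau(n)^{2}$. \qed

\section{Conclusion}

Our weights were chosen for ease of verification, and $\eta$ is not optimal. A remark in Section 4.2 of \cite{pl} suggests that part (b) might hold with $\delta':=1-\frac{3\log 2}{2\log 3}=0.0536\ldots$ in place of $\eta$. The following example, which is independent of the proofs above, shows that this value cannot be reached.

For a large integer $h$, let $N:=4h^{2}$, $v:=4^{h}$ and $n:=2^{v}m$, where $m$ is a product of $N$ distinct odd primes. Let $T$ be the set of triples $(d_{1},d_{2},2^{i}e)$ with $1 \le i \le v$ and $(d_{1},d_{2},e) \in \C_{3}(m)$, where $d_{1}$ and $d_{2}$ have $h^{2}+h$ prime factors each and $e$ has $h^{2}-h$. Stirling's formula gives
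$$
|T|=v\binom{4h^{2}}{2h^{2}}\binom{2h^{2}}{h^{2}+h}^{2} \gg \frac{v4^{N}}{h^{3}}.
$$
Each fibre of $\pi_{1},\dots,\pi_{4}$ in $T$ has at most $2^{N/2}$ elements, since it only remains to choose $d_{1}$ or $d_{2}$ among the divisors of a known product of $N/2$ primes. Each fibre of $\pi_{0}$ has at most $v2^{N/2-2h}=2^{N/2}$ elements. A maximal subset of $T$ on which all five maps are injective therefore has at least $|T|/(5\cdot 2^{N/2})$ elements, and it is the graph of a $1$-regular mapping. As $\kappa_{2}(n)^{1-\delta'}=(2v+1)^{1-\delta'}2^{3N/2}$, we conclude that
$$
\frac{E_{2,1}(n)}{\kappa_{2}(n)^{1-\delta'}} \gg \frac{4^{\delta' h}}{h^{3}} \longrightarrow \infty \qquad (h \rightarrow \infty).
$$
The largest constant that can replace $\eta$ in Theorem \ref{thm:1}b thus lies in the interval $[\frac{3}{65},\delta')$.

\end{document}
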